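\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
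\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sV}{\mathtt V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\de}{\mathrm d}

\title[Geometric modular action, Lie symmetry and causality]
{Geometric modular action forces Lie symmetry and causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{standard subspace, KMS condition, modular flow, Euler element,
causal homogeneous space, Bisognano--Wichmann property}
\subjclass[2020]{Primary 22E45; Secondary 81T05, 57S20, 32D15}

\begin{document}

\begin{abstract}
We consider nets of real subspaces with the Reeh--Schlieder property on a
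connected smooth manifold on which no metric, causal structure or group action
is given. We assume that the net distinguishes nearby points, and that those of
its modular groups which act by smooth flows generate a transitive group. We
prove that the geometric symmetries of the net then form a finite-dimensional
Lie group, and that all modular vector fields are Euler elements of its Lie
algebra. The manifold carries a canonical invariant causal structure, and the
maximal region belonging to a modular flow is a union of components of the set
where this flow is future timelike. Thus the setting of causal homogeneous
spaces and wedge regions, used in recent work on Algebraic Quantum Field Theory,
is a consequence of the KMS condition. The key step is that the modular vector
fields of two overlapping regions satisfy $[X,[X,[X,Y]]]=[X,Y]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

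A standard subspace $\sV$ of a complex Hilbert space $\cH$ has a modular group
$U(t)=\Delta^{-\ie t/2\pi}$ and a modular conjugation $J$. Its elements are the
vectors $\xi$ whose orbit maps extend holomorphically to the strip
$\cS=\R+\ie(0,\pi)$ and satisfy the Kubo--Martin--Schwinger (KMS) condition
\begin{equation}\label{eq:kms}
U(t+\pi\ie)\xi=JU(t)\xi\quad\text{for}\quad t\in\R .
\end{equation}
In Algebraic Quantum Field Theory one attaches real subspaces $\sH(O)$ to the
open subsets $O$ of a spacetime $M$. By the Bisognano--Wichmann Theorem
\cite{BW76}, the modular group of a wedge in Minkowski space acts on this net
geometrically, namely by Lorentz boosts.

Belti\c t\u a and Neeb \cite{BN23} extended \eqref{eq:kms} to distribution
vectors, as a tool for constructing nets with this property on other spaces
(see \cite{NO21,FNO23} and the survey \cite{Ne25}). That theory starts from a
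finite-dimensional Lie group $G$ acting transitively on $M$ and three further
data. The first is an \emph{Euler element} $h$ of the Lie algebra, by which we
mean that $(\ad h)^3=\ad h$ (we allow $h$ to be central). The second is an
invariant \emph{causal structure}, that is, a field of pointed generating closed
convex cones $C_p\subseteq T_pM$. The third is a \emph{wedge region}, chosen as
a component of the set where the vector field of $h$ lies in the interior of the
cones. Questions (Q1)--(Q3) of \cite{Ne25} ask what the axioms of a net require
of $h$, of $M$, and of the wedge region. The first was answered by the Euler
Element Theorem of Morinelli and Neeb \cite{MN23}: if a finite-dimensional group
$G$ is given, then $h$ must be an Euler element. The causal structure and the
choice of the wedge region have been postulated on physical grounds.

Behind these questions lies the older proposal of Buchholz and Summers
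\cite{BS93} to derive spacetime symmetry from geometric modular action. It has
been carried out for the given families of wedges of Minkowski and de Sitter
space \cite{BDFS00}, and for modular data subject to prescribed algebraic
relations \cite{KW01,SW03}. On a given Lorentzian manifold, geometric modular
flows are conformal under suitable locality assumptions \cite{Ke93,So24}, and
future directed in suitably analytic states \cite{So24}.

Here we start from a connected smooth manifold $M$ with no further structure,
and an isotone net of cyclic real subspaces on it. We make two assumptions,
stated precisely in Section~\ref{sec:nets}:
\begin{itemize}
\item[(Sep)] the net distinguishes nearby points of $M$;
\item[(Tr)] the smooth flows on $M$ that are implemented by modular groups of
the net generate a transitive group.
\end{itemize}
We do not assume locality, additivity, a spectrum condition, or a geometric
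action of the modular conjugations. Under (Sep) and (Tr) we prove the following.
\begin{itemize}
\item The diffeomorphisms implemented by unitary symmetries of the net form a
finite-dimensional Lie group (Theorem~\ref{thm:lie}).
\item Every modular vector field is an Euler element of its Lie algebra
(Theorem~\ref{thm:euler}).
\item The net determines an invariant causal structure on $M$. The set of
points localized in a region with geometric modular flow is a union of
components of the set where this flow is future timelike
(Corollary~\ref{cor:causal}).
\item Every geometric modular group belongs to a unitary representation of a
finite-dimensional Lie group which is transitive on $M$ and for which the net is
covariant (Theorem~\ref{thm:rep}).
\end{itemize}
So all the data listed above, including the Lie group, are forced. If a simple
Lie group is given in advance, then the axioms of \cite{MN23,Ne25} imply,
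without (Sep), that $M$ fibers over a causal homogeneous space of positive
dimension (Theorem~\ref{thm:simple}).

The argument has two largely independent halves. After the preliminaries of
Section~\ref{sec:nets}, Sections~\ref{sec:dg} and~\ref{sec:lie} deal with
symmetry. The proof in \cite{MN23} uses analytic vectors and the complexified
adjoint representation, and neither is available to us. Instead, we show that
the first variation of one modular group, conjugated by another, is an entire
$2\pi\ie$-periodic function of the modular time. A harmonic measure estimate
leaves only three of its Fourier modes. This depends on the width of $\cS$ being
$\pi$, which is also the critical width in the maximality theorem for the affine
group in \cite[\S7]{BN23}. The outcome is the relation
\[ [X,[X,[X,Y]]]=[X,Y] \]
for the modular vector fields of overlapping regions (Theorem~\ref{thm:dg}). It
is known from the work of Dolan and Grady on integrable models \cite{DG82}. Here
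it yields a differential system of finite type for all infinitesimal symmetries.

Section~\ref{sec:causal} deals with causality. We apply a version of Borchers'
double cone theorem \cite{Bo61} in the parameter plane of two modular groups.
The timelike tube theorem \cite{Bo61,Ar63} restricts the shape of localization
regions in terms of given light cones. We reverse this and read the cones off
the boundaries of localization regions. Section~\ref{sec:rep} contains the
applications to unitary representations, and Appendix~\ref{app} provides two
classical facts on separate analyticity.

\section{Nets and modular flows}\label{sec:nets}

In this section we fix the setting and record a first consequence of the KMS
condition. Throughout, $M$ is a connected, second countable smooth manifold of
positive dimension. The letter $O$ denotes open subsets, and $O\Subset O_1$
means that $\overline O$ is a compact subset of $O_1$.

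Scalar products are antilinear in the first variable. For a closed real subspace
$\sK\subseteq\cH$ we put $\sK'=\{\psi:\la\psi,\sK\ra\subseteq\R\}$, so that
$\sK''=\sK$. We call $\sK$ \emph{cyclic} if $\sK+\ie\sK$ is dense, and
\emph{standard} if moreover $\sK\cap\ie\sK=\{0\}$. For a standard subspace $\sV$
with modular objects $(\Delta,J)$ and $U(t)=\Delta^{-\ie t/2\pi}$, we use the
following facts (\cite[\S2.1]{Lo08}, \cite[\S6]{BN23}).
\begin{enumerate}[(S1)]
\item $J$ commutes with $U(t)$, $U(t)\sV=\sV$ and $J\sV=\sV'$. For $\xi\in\sV$,
the map $z\mapsto U(z)\xi$ is continuous on $\overline\cS$, holomorphic on
$\cS$, bounded by $\|\xi\|$, and satisfies \eqref{eq:kms}.
\item The form $(\xi,\eta)_\sV:=\la J\xi,\eta\ra$ on $\cH$ is complex bilinear
and symmetric. For $\xi,\eta\in\sV$ it is real and equals
$\la\Delta^{1/4}\xi,\Delta^{1/4}\eta\ra$.
\item If $u$ is unitary, then $u\sV$ has the modular group $uU(t)u^{-1}$.
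\item A cyclic closed real subspace of $\sV$ which is invariant under $U(\R)$
equals $\sV$.
\end{enumerate}

\begin{defn}
(a) A \emph{net} on $M$ is a family of closed real subspaces
$\sH(O)\subseteq\cH$ such that $O_1\subseteq O_2$ implies
$\sH(O_1)\subseteq\sH(O_2)$ (isotony), and $\sH(O)$ is cyclic for
$O\ne\emptyset$ (Reeh--Schlieder property).

(b) A unitary operator $u$ \emph{implements} a diffeomorphism $\gamma$ of $M$ if
$u\sH(O)=\sH(\gamma O)$ for all $O$. We then call $\gamma$ a \emph{symmetry},
and we write $\Aut(\sH)$ for the group of all symmetries.

(c) A \emph{modular pair} $(W,X)$ consists of an open set $W\neq\emptyset$ and a
complete smooth vector field $X$ on $M$, with flow $\varphi_t$, such that
$\sV=\sH(W)$ is standard and its modular group $U(t)$ implements $\varphi_t$ for
all $t$. We call $X$ a \emph{modular vector field}.
\end{defn}

For a modular pair $(W_j,X_j)$ we write accordingly $\sV_j$, $U_j$, $J_j$ and
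$\varphi^j_t$. By (S3), a symmetry $\gamma$ transforms a modular pair $(W,X)$
into the modular pair $(\gamma W,\gamma_*X)$.

\begin{defn}
The set of \emph{points localized in $O$} is
\[ \widehat O:=\{p\in M:\sH(B)\subseteq\sH(O)
\text{ for some open neighborhood $B$ of }p\}. \]
We call $p$ and $q$ \emph{indistinguishable}, and write $p\sim q$, if they
belong to the same sets $\widehat O$. The two conditions from the introduction
are:
\begin{itemize}
\item[(Sep)] Every point has a neighborhood in which $p\sim q$ implies $p=q$.
\item[(Tr)] The flows of the modular vector fields generate a group which acts
transitively on $M$.
\end{itemize}
\end{defn}

The set $\widehat O$ is open, contains $O$ and depends only on $\sH(O)$. For a
symmetry $\gamma$ we have $\gamma\widehat O=\widehat{\gamma O}$. In particular,
if $(W,X)$ is a modular pair, then $\widehat W$ is invariant under the flow
of~$X$.

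\begin{ex}
(a) An isotone family of von Neumann algebras $\mathcal A(O)$ with a common
cyclic vector $\Omega$ defines the net
$\sH(O)=\overline{\{A\Omega:A=A^*\in\mathcal A(O)\}}$. If $\Omega$ is separating
for $\mathcal A(W)$, then $(\mathcal A(W),\Omega)$ and $\sH(W)$ have the same
modular objects. So our results apply to nets of algebras.

(b) The one-particle net of the massive free scalar field on Minkowski space
satisfies (Tr) by \cite{BW76}. It satisfies (Sep) because the supports of the
Klein--Gordon solutions belonging to $\sH(O)$ determine the closure of the union
of the causal future and past of $O$.

(c) Neither condition can be omitted in Theorem~\ref{thm:lie}. If we pull back
the net in (b) along a projection $M\times\R\to M$, then $X+Y$ is modular for
every modular $X$ and every complete vector field $Y$ on $\R$. So (Tr) holds,
and the symmetry group is infinite-dimensional. Next, let $(W,X)$ be a wedge in
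$\R^{1,1}$ with its boost field. Let $D$ be the infinite-dimensional group of
diffeomorphisms that preserve $X$ and fix $W$ pointwise. The net
$O\mapsto\bigoplus_{\kappa\in D}\sH(\kappa O)$ satisfies (Sep), has the modular
pair $(W,X)$, and admits $D$ as a group of symmetries.
\end{ex}

We have no supply of jointly smooth vectors for several modular groups. The next
lemma serves as a substitute.

\begin{lem}\label{lem:analytic}
Let $(W,X)$ and $(W_j,X_j)$, $j=1,\dots,m$, be modular pairs, let
$O\Subset W\cap\bigcap_jW_j$, and put $w(s)=U_1(s_1)\cdots U_m(s_m)$. Then there
are $r,C>0$ such that, for all $\xi,\eta\in\sH(O)$, the function
\[ (s,s')\mapsto(w(s)\xi,w(s')\eta)_\sV \]
extends holomorphically to the polydisc of radius $r$ about $0\in\C^{2m}$, where
it is bounded by $C\|\xi\|\,\|\eta\|$.
\end{lem}

\begin{proof}
Choose $\delta\in(0,1)$ such that all maps
$\varphi^j_{s_j}\cdots\varphi^m_{s_m}$ with $|s_i|\le2\delta$ send $O$ into
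$W\cap\bigcap_iW_i$. By (S2), the function is real on $[-2\delta,2\delta]^{2m}$.
Each factor $U_j$ acts on a vector in $\sV_j$, and the form is bilinear. Hence
the function extends in each variable separately to $\overline\cS$, with the
bound $\|\xi\|\,\|\eta\|$. By Schwarz reflection it extends in that variable to
the disc of radius $2\delta$. Now Lemma~\ref{lem:bernstein} applies.
\end{proof}

\section{The Dolan--Grady relation}\label{sec:dg}

This section concerns two modular pairs with overlapping regions, and (Tr) is
not needed. We first prove a relation for matrix coefficients and then transfer
it to vector fields. The use of two reflections to obtain a periodic function
comes from the proofs of Borchers' commutation theorem \cite{Bo92,Fl98}. In our
situation the reflections are available only on finite intervals, and the limit
function is unbounded.

We write $\cE$ for the linear span of the functions $\ee^{-t}$, $1$, $\ee^t$,
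and $T_k$ for the Chebyshev polynomials, $T_k(\cos\theta)=\cos k\theta$.

\begin{prop}\label{prop:modes}
Let $(W,X)$ and $(W_1,X_1)$ be modular pairs, $O\Subset W\cap W_1$ and
$\xi,\eta\in\sH(O)$. Then
\[ q(t):=\frac{\de}{\de s}\Big|_{s=0}\big(\xi,U(-t)U_1(s)U(t)\eta\big)_\sV \]
exists for all $t\in\R$, and $q\in\cE$.
\end{prop}

\begin{proof}
We may assume that $\|\xi\|,\|\eta\|\le1$. The function
\[ f(z,s):=\la JU(z)\xi,U_1(s)U(z)\eta\ra,\qquad z\in\overline\cS,\ s\in\R, \]
is continuous, holomorphic in $z\in\cS$, and bounded by $1$. For $z=t\in\R$ it
is the matrix coefficient in the statement. We study the difference quotients
$q_s(z):=(f(z,s)-f(z,0))/s$.

\emph{Step 1: Periodicity.} Let $R>0$. For sufficiently small $|s|$ we have
$\varphi_{-t}\varphi^1_{\pm s}\varphi_t(O)\subseteq W$ for all $|t|\le R$, and
therefore $U_1(\pm s)U(t)\sH(O)\subseteq\sV$. Hence $f(t,s)$ is real for
$|t|\le R$. By \eqref{eq:kms}, so is
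\[ f(t+\pi\ie,s)=\la U_1(-s)U(t)\xi,JU(t)\eta\ra . \]
By repeated reflection, $q_s$ extends to a $2\pi\ie$-periodic holomorphic
function on the vertical strip $|\Re z|<R$.

\emph{Step 2: A uniform estimate.} Choose $\delta\in(0,1)$ with
$\varphi_t(O)\subseteq W_1$ and $\varphi^1_s\varphi_t(O)\subseteq W$ for
$|t|\le\delta$ and $|s|\le2\delta$. For $|t|\le\delta$, the function
$f(t,\cdot)$ extends to $\overline\cS$ by (S1) for $\sV_1$, and it is real on
$[-2\delta,2\delta]$. So it is holomorphic and bounded by $1$ on the disc
$|s|<2\delta$. Consider the Chebyshev expansion of $f(z,\cdot)$ on
$[-\delta,\delta]$,
\[ \sum_{k\ge0}c_k(z)T_k(s/\delta),\qquad
c_k(z)=\frac2\pi\int_0^\pi f(z,\delta\cos\theta)\cos k\theta\,\de\theta
\quad(k\ge1). \]
The $c_k$ are bounded and continuous on $\overline\cS$, and holomorphic on
$\cS$. Parseval's identity gives $\sum_{k\ge1}|c_k(z)|^2\le2$. Since
$|\cos\theta|<2$ for $|\Im\theta|\le1$, we also have $|c_k(t)|\le2\ee^{-k}$ for
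$t\in[-\delta,\delta]$.

Let $\omega$ be the harmonic measure of $[-\delta,\delta]$ in $\cS$. Then, for
some $c>0$,
\begin{equation}\label{eq:harm}
\omega(x+\ie y)=\frac1{2\pi}\int_{-\delta}^{\delta}
\frac{\sin y\,\de u}{\cosh(x-u)-\cos y}\ \ge\ c\,\ee^{-|x|}\sin y .
\end{equation}
The function $\sum_{k=1}^N|c_k|^2\ee^{k\omega}$ is bounded and subharmonic on
$\cS$. Its upper limits are at most $\sum_{k\ge1}4\ee^{-k}<3$ at the points of
$[-\delta,\delta]$, and at most $2$ on the rest of $\partial\cS$. By the
Phragm\'en--Lindel\"of Principle it is at most $3$ on $\cS$. The Cauchy--Schwarz
inequality now gives
\[ \sum_{k\ge1}k|c_k(z)|
\le\Big(3\sum_{k\ge1}k^2\ee^{-k\omega(z)}\Big)^{1/2}\le C_1\omega(z)^{-3/2}. \]
We have $|T_k'|\le2k$ on $[-\frac12,\frac12]$. Hence $\lim_{s\to0}q_s(z)$ exists
for $z\in\cS$, and by \eqref{eq:harm}
\begin{equation}\label{eq:est}
|q_s(x+\ie y)|\le C_2\,\ee^{3|x|/2}\,|\sin y|^{-3/2}
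\quad\text{for}\quad 0<|s|\le\delta/2 .
\end{equation}

\emph{Step 3: Passage to the limit.} The estimate \eqref{eq:est} is preserved by
the reflections of Step~1. The function $|q_s|^{1/2}$ is subharmonic, and
$|\sin y|^{-3/4}$ is locally integrable. Averaging over discs of radius $1$, we
obtain
\[ |q_s(x+\ie y)|\le C_3\,\ee^{3|x|/2}\quad\text{for}\quad|x|<R-1 \]
and small $|s|$, where $C_3$ is independent of $R$ and $s$. By Vitali's Theorem,
$q_s$ converges for $s\to0$, locally uniformly on $\C$, to an entire
$2\pi\ie$-periodic function $q(z)=\sum_{k\in\mathbb Z}a_k\ee^{kz}$. Its
coefficients satisfy $|a_k|\le C_3\ee^{3|x|/2-kx}$ for all $x\in\R$. Thus
$a_k=0$ for $|k|\ge2$.
\end{proof}

\begin{prop}\label{prop:transfer}
Assume {\rm(Sep)}. Let $(W,X)$ and $(W_j,X_j)$, $j=1,\dots,m$, be modular pairs,
and let $\emptyset\ne O\Subset W\cap\bigcap_jW_j$. If $c_1,\dots,c_m\in\R$
satisfy
\[ \sum_jc_j\,\frac{\de}{\de s}\Big|_{s=0}(\xi,U_j(s)\eta)_\sV=0
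\quad\text{for all}\quad\xi,\eta\in\sH(O), \]
then $Z:=\sum_jc_jX_j$ vanishes on all of $M$.
\end{prop}

\begin{proof}
The operator $u_s:=U_1(c_1s)\cdots U_m(c_ms)$ implements
$\gamma_s:=\varphi^1_{c_1s}\cdots\varphi^m_{c_ms}$. By Lemma~\ref{lem:analytic}
and the chain rule, $s\mapsto(\xi,u_s\eta)_\sV$ has derivative $0$ at $s=0$ for
all $\xi,\eta\in\sH(O)$.

Choose $\emptyset\neq O_0\Subset O_1\Subset O$. For $\xi\in\sH(O_1)$, we use
Lemma~\ref{lem:analytic} to expand
\[ (u_s\xi,u_{s'}\xi)_\sV=\sum_{j,k\ge0}\kappa_{jk}\,s^j(s')^k . \]
Since $u_s\xi\in\sH(O)$ for small real $s$, we have $\kappa_{j1}=0$ for all $j$.
By symmetry, $\kappa_{1k}=0$ for all $k$. With (S2) and the Cauchy estimates we
obtain
\begin{equation}\label{eq:quad}
\|\Delta^{1/4}(u_s-\1)\xi\|^2=\sum_{j,k\ge2}\kappa_{jk}s^{j+k}
\le C^2s^4\|\xi\|^2
\end{equation}
for small $|s|$, uniformly in $\xi\in\sH(O_1)$.

On compact sets, $\gamma_s$ moves points by at most a constant multiple of
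$|s|$. So there is an $s_0>0$ such that \eqref{eq:quad} holds and
$(\gamma_{s/n})^k(O_0)\subseteq O_1$ whenever $|s|\le s_0$ and $0\le k\le n$.
For $\xi\in\sH(O_0)$ it follows that
\[ \|\Delta^{1/4}(u_{s/n}^n-\1)\xi\|
\le\sum_{k=0}^{n-1}\|\Delta^{1/4}(u_{s/n}-\1)u_{s/n}^k\xi\|
\le\frac{Cs^2}{n}\|\xi\| . \]
As $\Delta^{1/4}$ has dense range and $\sH(O_0)$ is cyclic, the unitary
operators $u^n_{s/n}$ converge weakly, hence strongly, to $\1$.

On the other hand, $(\gamma_{s/n})^n$ converges to the local flow $\varphi^Z_s$
of $Z$, uniformly on a given compact set if $|s|$ is small. Suppose that
$\varphi^Z_s(p)\in\widehat{O_2}$ for some open set $O_2$. Then $p$ has a
neighborhood $B$ with $u_{s/n}^n\sH(B)\subseteq\sH(O_2)$ for all large $n$.
Passing to the limit gives $p\in\widehat{O_2}$. The same argument with $-s$
gives the converse implication. So $p\sim\varphi^Z_s(p)$ for small $|s|$, and
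(Sep) yields $Z(p)=0$.
\end{proof}

\begin{theorem}[Dolan--Grady Relation]\label{thm:dg}
Assume {\rm(Sep)}. If $(W,X)$ and $(W_1,Y)$ are modular pairs with
$W\cap W_1\ne\emptyset$, then
\[ [X,[X,[X,Y]]]=[X,Y]\quad\text{on } M . \]
\end{theorem}

\begin{proof}
Let $\emptyset\ne O\Subset W\cap W_1$ and $Y_t:=\varphi_t^*Y$. The modular pair
$(\varphi_{-t}W_1,Y_t)$ has the modular group $s\mapsto U(-t)U_1(s)U(t)$, and
$O\Subset\varphi_{-t}W_1$ for $t$ in an open interval $I\ni0$. Fix distinct
$t_1,t_2,t_3\in I$. There are real functions $a_j\in\cE$ with
$q(t)=\sum_ja_j(t)q(t_j)$ for all $q\in\cE$. Propositions~\ref{prop:modes}
and~\ref{prop:transfer} therefore show that
\[ Y_t=\sum_{j=1}^3a_j(t)Y_{t_j}\quad\text{for}\quad t\in I . \]
Hence the third and the first derivative of $Y_t$ at $t=0$ agree. They are
$(\ad X)^3Y$ and $(\ad X)Y$.
\end{proof}

\section{The symmetry group}\label{sec:lie}

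In this section we assume (Sep) and (Tr). Let $\g$ be the set of all complete
smooth vector fields whose flows consist of symmetries. No continuity is
required of the implementing operators.

We use two facts from differential geometry. First, let a family of complete
vector fields be invariant under its own flows. If these flows generate a
transitive group, then the family spans every tangent space \cite{Su73}. This
applies to the modular vector fields. Second, consider a group of
diffeomorphisms, and the set of vector fields whose flows are global and lie in
it. If this set generates a finite-dimensional Lie algebra, then, by a theorem
of Palais, the group is a Lie transformation group and the set is its Lie
algebra \cite[Ch.~I, Thm.~3.1]{Ko72}. No bound on the number of components is
implied.

\begin{theorem}[Lie Symmetry Theorem]\label{thm:lie}
The group $\Aut(\sH)$ is a finite-dimensional Lie transformation group with Lie
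algebra $\g$. Its identity component $G$ acts transitively on $M$.
\end{theorem}

\begin{proof}
Let $\fs$ be the closed linear span of $\g$ in the $C^\infty$-topology. It is
invariant under symmetries, hence a Lie algebra. Let $(W,X)$ be a modular pair,
and let $Y\in\g$ have the flow $\psi_s$. The region of the modular pair
$(\psi_{-s}W,\psi_s^*X)$ meets $W$ for small $|s|$. So
$(\ad X)^3\psi_s^*X=(\ad X)\psi_s^*X$ by Theorem~\ref{thm:dg}. Differentiating at
$s=0$, we find that
\begin{equation}\label{eq:four}
(\ad X)^4=(\ad X)^2\quad\text{on }\fs .
\end{equation}
For $Y\in\fs$, the curve $t\mapsto\varphi_t^*Y$ thus solves the differential
equation $y''''=y''$. Therefore $\varphi^*_tY$ is a linear combination of the
fields $(\ad X)^kY$, $0\le k\le3$.

Let $p\in M$, and choose modular vector fields $X_1,\dots,X_n$ whose values at
$p$ form a basis of $T_pM$. Put $\Phi_t=\varphi^1_{t_1}\cdots\varphi^n_{t_n}$.
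For $Y\in\fs$, each $\Phi_t^*Y$ is a linear combination of the fields
\[ (\ad X_n)^{k_n}\cdots(\ad X_1)^{k_1}Y,\qquad0\le k_j\le3 . \]
If the $3n$-jet of $Y$ vanishes at $p$, then all these fields vanish at $p$.
Hence $Y$ vanishes at all points $\Phi_t(p)$, and these fill a neighborhood
of~$p$. So the zero set of the $3n$-jet of $Y$ is open and closed. As $M$ is
connected, $\fs$ embeds into the space of $3n$-jets at one point. Now Palais'
theorem applies. The group $G$ is transitive because it contains all modular
flows.
\end{proof}

It remains to exclude a Jordan block in \eqref{eq:four}.

\begin{lem}\label{lem:unique}
If $(W_1,X_1)$ and $(W_2,X_2)$ are modular pairs with $W_1\cap W_2\ne\emptyset$
and $[X_1,X_2]=0$, then $\sV_1=\sV_2$ and $X_1=X_2$.
\end{lem}

\begin{proof}
Suppose first that $X_1=X_2$. The closed real span of the spaces
$\sH(\varphi^1_t(W_1\cap W_2))$, $t\in\R$, is cyclic, contained in
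$\sV_1\cap\sV_2$, and invariant under both modular groups. So $\sV_1=\sV_2$ by
(S4).

In general, we apply this to the pairs $(W_2,X_2)$ and $(\varphi^1_tW_2,X_2)$.
We obtain $U_1(t)\sV_2=\sV_2$ for small $|t|$, hence for all $t$. By (S4), the
cyclic subspace $\sV_1\cap\sV_2$ equals $\sV_1$, and by symmetry it equals
$\sV_2$. So $U_1=U_2$, and $\varphi^1_t\widehat O=\varphi^2_t\widehat O$ for all
$O$ and $t$. This means that $\varphi^1_{-t}(p)\sim\varphi^2_{-t}(p)$ for all $p$
and $t$. Now (Sep) implies $X_1=X_2$.
\end{proof}

\begin{theorem}\label{thm:euler}
Every modular vector field $X$ is an Euler element of $\g$.
\end{theorem}

\begin{proof}
By \eqref{eq:four}, the space $\g^0:=\ker(\ad X)^2$ is the generalized null
space of $\ad X$ in $\g$, hence a subalgebra, and it suffices to show that
$[X,\g^0]=\{0\}$. Let $Y\in\g^0$. For small $|s|$, the modular vector field
$X_s:=\ee^{s\ad Y}X\in\g^0$ has a region that meets the region of $X$.
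Theorem~\ref{thm:dg} gives $[X,X_s]=(\ad X)^3X_s=0$. So $X_s=X$ by
Lemma~\ref{lem:unique}, and $[X,Y]=0$.
\end{proof}

\begin{rem}
If $X(p)=0$, then $T_pM$ is a quotient of the $\ad X$-module $\g$. So the
linearization of $X$ at $p$ is diagonalizable, with eigenvalues in $\{-1,0,1\}$.
This is the Hawking--Unruh relation between surface gravity and temperature,
obtained without a metric.
\end{rem}

Let $\fm\subseteq\g$ be the linear span of the modular vector fields. It is an
ideal of~$\g$.

\begin{lem}\label{lem:span}
For each $p\in M$, the ideal $\fm$ is spanned by the vector fields of the
modular pairs $(W,X)$ with $p\in W$. Their values at $p$ span $T_pM$.
\end{lem}

\begin{proof}
For any modular pair $(W,X)$, the set of all $g\in G$ with $p\in gW$ is open and
non-empty. The map $G\to\g$, $g\mapsto g_*X$, is analytic. So its values on this
set span a subspace containing $X$. The second assertion follows because $\fm$
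spans $T_pM$.
\end{proof}

\section{The causal structure}\label{sec:causal}

In this section we construct the cones. We do not assume (Sep), and the results
of Sections~\ref{sec:dg} and~\ref{sec:lie} enter only in the final corollary.

The first lemma is a local form of the double cone theorem \cite{Bo61}, proved
by the usual method of analytic discs. The reflection in \eqref{eq:kms} makes
the cone of analyticity strictly larger than a quadrant. This is the reason why
modular flows turn out to be timelike, and not only causal.

\begin{lem}[Double Cone Lemma]\label{lem:cone}
For each $\delta\in(0,1)$ there are $c,\varepsilon>0$ such that the following
holds for the open convex cone
\[ \Lambda:=\{a\in\R^2:a_1>0,\ a_2>-ca_1\}. \]
Let $\sV_1,\sV_2$ be standard subspaces, and let $\sK,\sN$ be closed real
subspaces with
\begin{equation}\label{eq:K}
\sK\subseteq\sV_2\quad\text{and}\quad
U_2(s)\sK\subseteq\sV_1\quad\text{for}\quad|s|\le\delta .
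\end{equation}
Let $a,b\in\R^2$ satisfy $\|a\|,\|b\|<\varepsilon$ and $a\pm2b\in\Lambda$. If
$U_1(t_1)U_2(t_2)\sK\subseteq\sN$ for all $t$ in a neighborhood of the segment
$\Sigma:=-b+[-1,1]a$, then $\sK\subseteq\sN$.
\end{lem}

\begin{proof}
Let $\xi\in\sK$. For $|z_2|<\delta$, the vector $F(z):=U_1(z_1)U_2(z_2)\xi$ is
defined if $z_1\in\R$ and $\Im z_2\ge0$, and also if $z_1\in\overline\cS$ and
$z_2\in\R$. For $t\in\R$ and $\Im z_2\le0$ we put
\[ F(t+\pi\ie,z_2):=J_1U_1(t)U_2(\overline{z_2})\xi . \]
This is holomorphic in $z_2$, and it agrees with the previous definition for
real $z_2$ by \eqref{eq:kms}. Substitute $z_2=\delta\tanh(w/2)$. As a function
of $(z_1,w)$, the map $F$ satisfies the hypotheses of Lemma~\ref{lem:tube} for
the polygonal path with the vertices
\[ (0,1),\quad(0,0),\quad(\pi,0),\quad(\pi,-1). \]
Near the origin, its convex hull is given by $y_1\ge0$, $y_2\ge-y_1/\pi$. Near
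$0$, the numbers $\Im w$ and $\Im z_2$ have the same sign and comparable size.
So there are $r,c>0$, depending only on $\delta$, such that $F$ extends
holomorphically to
\[ \cT:=\{z\in\C^2:\|z\|<r,\ \Im z\in\Lambda\}, \]
continuously up to the real points. We put $\varepsilon:=r/4$.

Let $\psi\in\sN'$ and $f:=\la\psi,F\ra$. Then $f$ is real on a real neighborhood
of $\Sigma$. By the Edge-of-the-Wedge Theorem \cite{Ru71}, it extends
holomorphically, with $f(\overline z)=\overline{f(z)}$, to the union $\cD$ of
$\cT$, its complex conjugate, and a complex neighborhood of $\Sigma$. For
$0\le\lambda\le1$ and $|\zeta|\le1$, let
\[ d_\lambda(\zeta):=-b+\zeta a+\lambda(1-\zeta^2)b . \]
Then $\|d_\lambda(\zeta)\|<r$, $d_\lambda(\pm1)\in\Sigma$, and
\[ \Im d_\lambda(\zeta)=(\Im\zeta)\big(a-2\lambda(\Re\zeta)b\big)
\in(\Im\zeta)\Lambda . \]
So $\cD$ contains the boundary circles of all these discs, and the whole disc
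$d_0$. For small $y\ge0$, let $m_y(\lambda)$ be the mean value of
$f(d_\lambda(\zeta)+\ie ya)$ over $|\zeta|=1$. For small $y>0$ we have
\[ m_y(\lambda)=f\big((\lambda-1)b+\ie ya\big)\quad\text{for}\quad
0\le\lambda\le1 . \]
Indeed, this is the mean value property if $\lambda$ is small, and both sides
are real analytic in $\lambda$. For $\lambda=1$ and $y\to0$ we obtain
$\la\psi,\xi\ra=m_0(1)$. This number is real because
$d_1(\overline\zeta)=\overline{d_1(\zeta)}$. Hence $\xi\in\sN''=\sN$.
\end{proof}

\begin{defn}
A covector $0\ne\nu\in T_p^*M$ is a \emph{conormal} of the net if there are an
open set $O$ with $p\notin\widehat O$ and a smooth real function $\rho$ on a
neighborhood of $p$ such that
\[ \rho(p)=0,\qquad\de\rho(p)=\nu,\qquad\{\rho<0\}\subseteq\widehat O . \]
We also put
$\cX_p:=\{X(p):(W,X)\text{ is a modular pair and }p\in\widehat W\}$.
\end{defn}

\begin{prop}\label{prop:conormal}
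For $v_1,v_2\in\cX_p$ there is a $c>0$ such that every conormal $\nu$ at $p$
satisfies
\[ \nu(v_1)\nu(v_2)\ge0\quad\text{and}\quad|\nu(v_1)|\ge c\,|\nu(v_2)| . \]
\end{prop}

\begin{proof}
Let $v_j=X_j(p)$ with $p\in\widehat{W_j}$. There are a neighborhood $B_0$ of $p$
and a $\delta\in(0,1)$ such that $\sK=\sH(B_0)$ satisfies \eqref{eq:K}. We take
$c$ and $\Lambda$ from Lemma~\ref{lem:cone}. Let $\nu$ be a conormal at $p$,
with $O$ and $\rho$ as in the definition, and put
$\ell(t):=\nu(t_1v_1+t_2v_2)$. We may assume that $\ell\neq0$.

Suppose that $\ell(a_0)=0$ for some $a_0\in\Lambda$. Choose $b_0$ with
$\ell(b_0)>0$ and $a_0\pm2b_0\in\Lambda$, and put $(a,b):=\tau(a_0,b_0)$ with
$\tau>0$. Uniformly for $t\in\Sigma=-b+[-1,1]a$, we have
\[ \rho(\varphi^1_{t_1}\varphi^2_{t_2}p)=-\tau\ell(b_0)+o(\tau)
\quad\text{as }\tau\to0 . \]
For small $\tau$, the points $\varphi^1_{t_1}\varphi^2_{t_2}p$ therefore lie in
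$\widehat O$ for all $t$ in a compact neighborhood of $\Sigma$. Cover them by
finitely many open sets $O_i$ with $\sH(O_i)\subseteq\sH(O)$. If
$B\subseteq B_0$ is a sufficiently small neighborhood of $p$, then each of the
sets $\varphi^1_{t_1}\varphi^2_{t_2}B$ is contained in some $O_i$.
Lemma~\ref{lem:cone} now gives $\sH(B)\subseteq\sH(O)$, contradicting
$p\notin\widehat O$.

So $\ell$ has constant sign on $\Lambda$. Evaluating $\ell$ at $(0,1)$ and
$(1,-c)$ proves both inequalities.
\end{proof}

\begin{hyp}\label{hyp}
A connected Lie group $G$ acts smoothly and transitively on $M=G/L$ by
symmetries, and $\cX_p$ spans $T_pM$ for all $p$.
\end{hyp}

Under this hypothesis, Proposition~\ref{prop:conormal} shows that each conormal
at $p$ is either strictly positive or strictly negative on all of $\cX_p$. Let
$\Gamma_p$ be the set of conormals at $p$, each multiplied by the sign that
makes it positive on $\cX_p$. We define the closed convex cones
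\begin{equation}\label{eq:C}
C_p:=\{v\in T_pM:\nu(v)\ge0\text{ for all }\nu\in\Gamma_p\}.
\end{equation}
This cone field depends only on the net, so it is invariant under $\Aut(\sH)$.
By homogeneity, the \emph{positivity region}
\[ W^+(X):=\{p\in M:X(p)\in C_p^\circ\} \]
of a vector field $X$ is open.

\begin{theorem}[Causality Theorem]\label{thm:causal}
Under Hypothesis~{\rm\ref{hyp}} the following assertions hold.
\begin{enumerate}[\rm(i)]
\item $\cX_p\subseteq C_p^\circ$ for every $p\in M$.
\item The classes of $\sim$ are the fibers of $M\to G/\widehat L$ for a closed
subgroup $\widehat L\supseteq L$. The tangent space of the fiber at $p$ is
$C_p\cap-C_p$. Hence the cones $C_p$ are the inverse images of an invariant
causal structure on $G/\widehat L$.
\item For every modular pair $(W,X)$, the set $\widehat W$ is a union of
connected components of $W^+(X)$.
\end{enumerate}
\end{theorem}

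\begin{proof}
(i) For $v_1,v_2\in\cX_p$, Proposition~\ref{prop:conormal} provides a $c>0$ with
$v_1\pm cv_2\in C_p$. Letting $v_2$ run through a basis of $T_pM$, we see that
$v_1\in C_p^\circ$.

(ii) Let $p=eL$. The relation $\sim$ is $G$-invariant, so that
$\widehat L:=\{g:gp\sim p\}$ is a subgroup containing $L$, and the classes are
the fibers of $G/L\to G/\widehat L$. An element lies in $\widehat L$ if and only
if right translation by it preserves each of the closed sets
$\{g:gp\notin\widehat O\}$. Hence $\widehat L$ is closed.

The space $E_q:=C_q\cap-C_q$ is the annihilator of the conormals at $q$. By
homogeneity, these spaces form a smooth subbundle $E\subseteq TM$. If
$q\notin\widehat O$, then a curve in the fiber through $q$ cannot enter
$\widehat O$. So its tangent vector at $q$ is annihilated by all conormals.
Therefore the fibers are tangent to $E$.

For the converse we use Bony's Theorem \cite[Thm.~2.1]{By69}. Let $A$ be a
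closed subset of an open set in $\R^n$, and let $Z$ be a Lipschitz vector field.
Suppose that, whenever an open ball in the complement of $A$ has a point
$q\in A$ on its boundary, $Z(q)$ is tangent to the ball. Then every integral
curve of $Z$ that meets $A$ is contained in $A$. In local charts, this applies
to every set $A=M\setminus\widehat O$ and every smooth section $Z$ of $E$. So
the integral curves of $Z$ stay in the classes of $\sim$, and $E$ is tangent to
the fibers.

The image of $C_p$ in the tangent space of $G/\widehat L$ is thus closed and
pointed, and it is generating by (i). Each $\widehat O$ is the inverse image of
an open subset of $G/\widehat L$. Hence the conormals at $p$ are the pullbacks
of the analogous conormals on $G/\widehat L$, as one sees by restricting $\rho$
to a local section. Modular flows preserve $\sim$, so that they descend to
$G/\widehat L$, and the sets $\widehat W$ are unions of fibers. So the choice of
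signs also depends only on the fiber, and the cone field descends.

(iii) By (i), $\widehat W$ is an open subset of $W^+(X)$. Suppose that it is not
closed in $W^+(X)$. Then some open coordinate ball in $\widehat W$ has a
boundary point $q\in W^+(X)\setminus\widehat W$. The ball defines a conormal
$\nu$ at $q$, and $\nu(X(q))\ne0$ because $X(q)\in C_q^\circ$. So the integral
curve of $X$ through $q$ meets the ball. As $\widehat W$ is invariant under the
flow, we obtain the contradiction $q\in\widehat W$.
\end{proof}

\begin{cor}\label{cor:causal}
Assume {\rm(Sep)} and {\rm(Tr)}. Then \eqref{eq:C} is a causal structure on $M$
which is invariant under $\Aut(\sH)$. For every modular pair $(W,X)$, the set
$\widehat W$ is a union of connected components of $W^+(X)$. In particular,
$X(p)\in C_p^\circ$ for all $p\in W$.
\end{cor}

\begin{proof}
Hypothesis~\ref{hyp} holds by Theorem~\ref{thm:lie} and Lemma~\ref{lem:span}. By
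(Sep), the fibers in Theorem~\ref{thm:causal}(ii) are discrete, so that the
cones $C_p$ are pointed.
\end{proof}

\section{Applications to unitary representations}\label{sec:rep}

We now relate our results to the axioms of \cite{MN23,Ne25}. There a connected
Lie group $G$ acts transitively on $M$, and a unitary representation
$(\pi,\cH)$ of $G$ is given, such that the net satisfies:
\begin{itemize}
\item[(Cov)] $\pi(g)\sH(O)=\sH(gO)$ for all $g$ and $O$.
\item[(BW)] For some open set $W\ne\emptyset$ and some Lie algebra element $h$,
the subspace $\sV=\sH(W)$ is standard with modular group $\pi(\exp th)$.
\end{itemize}
Theorem~\ref{thm:lie} concerns diffeomorphisms, whose implementing operators are
not unique. We first show that one can nevertheless pass to a representation.
The proof is a version with parameters of Bargmann's treatment of local cocycles
\cite{Ba54}.

\begin{theorem}\label{thm:rep}
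Assume {\rm(Sep)} and {\rm(Tr)}, and let $(W,X)$ be a modular pair. Then there
is a connected finite-dimensional Lie group $G^\sharp$, acting transitively on
$M$, with a continuous unitary representation $\pi$ for which the net satisfies
{\rm(Cov)}, and {\rm(BW)} with the region $W$. The Lie algebra of $G^\sharp$ is
a central extension of~$\fm$.
\end{theorem}

\begin{proof}
Fix $p\in W$. We have $X\ne0$ by Corollary~\ref{cor:causal}. So
Lemma~\ref{lem:span} provides modular pairs $(W_j,X_j)$ with $p\in W_j$ and
$(W_1,X_1)=(W,X)$, such that $X_1,\dots,X_d$ is a basis of $\fm$. The maps
$g(s)=\varphi^1_{s_1}\cdots\varphi^d_{s_d}$ parametrize an identity neighborhood
in the integral subgroup $G_\fm\subseteq G$ of $\fm$, which is transitive on
$M$. We write $g(s)g(s')=g(s*s')$ with an analytic local product $*$. With
$w(s)=U_1(s_1)\cdots U_d(s_d)$, we put
\[ c(s,s'):=w(s)w(s')w(s*s')^{-1}. \]
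These operators preserve every $\sH(O)$. By (S3), they commute with all
$U_j(t)$. So they generate an abelian von Neumann algebra $\cZ$, and $c$ is a
local $2$-cocycle. It satisfies
\begin{equation}\label{eq:norm}
c(s,s')=\1\quad\text{if, for some $j$, $s_i=0$ for $i>j$ and $s'_i=0$ for $i<j$.}
\end{equation}
The algebra $\cZ$ is a direct sum of algebras $L^\infty(\Omega,\mu)$ with finite
measures $\mu$. We argue on each summand.

We claim that there is an $r>0$, independent of the summand, such that $c$ is
represented by functions $c_\lambda(a)$, $\lambda\in\Omega$, which are analytic
in $a=(s,s')\in(-r,r)^{2d}$. Let $\emptyset\ne O\Subset\bigcap_jW_j$,
$\xi\in\sH(O)$ and $v=\Delta^{1/4}\xi$. By Lemma~\ref{lem:analytic}, the kernel
\[ \la c(a)v,c(b)v\ra=(c(a)\xi,c(b)\xi)_\sV \]
is holomorphic and bounded on a polydisc independent of $\xi$. Hence
$c(a)v=\sum_\alpha a^\alpha v_\alpha$, where $\|v_\alpha\|^2$ is the coefficient
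of $a^\alpha b^\alpha$ in the kernel, and
$\sum_\alpha r^{|\alpha|}\|v_\alpha\|<\infty$ for some $r$ independent of $\xi$.
We identify $\overline{L^\infty(\Omega,\mu)v}$ with $L^2(\Omega,\mu_v)$, where
$\mu_v$ is the spectral measure of $v$. Then
$\sum_\alpha r^{|\alpha|}|v_\alpha(\lambda)|<\infty$ for $\mu_v$-almost all
$\lambda$. The vectors $v$ separate $\cZ$, because $\cZ$ commutes with $\Delta$
and $\sH(O)$ is cyclic. So $\mu$ is equivalent to a countable sum of measures
$\mu_v$, and the claim follows.

For almost all $\lambda$, the function $c_\lambda$ is a $\T$-valued local
cocycle satisfying \eqref{eq:norm}, since these identities can be tested on
countable dense sets. It defines a local central extension of $G_\fm$ by $\T$.
By \eqref{eq:norm}, the given section of this extension is an ordered product of
one-parameter groups. Its Lie algebra cocycle $\beta_\lambda\in Z^2(\fm,\R)$ is
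given by second derivatives of $c_\lambda$ at $0$, and so depends measurably
on~$\lambda$.

Let $\fz:=Z^2(\fm,\R)^*$, and let $\fz\oplus\fm$ be the central extension defined
by the tautological cocycle. In the corresponding simply connected group
$\widetilde G$, the products $\widetilde g(s)=\exp(s_1X_1)\cdots\exp(s_dX_d)$
satisfy
\[ \widetilde g(s)\widetilde g(s')
=\exp(\widetilde c(s,s'))\,\widetilde g(s*s') \]
near $0$, with an analytic $\fz$-valued function $\widetilde c$. Integrating the
Lie algebra homomorphism $(z,x)\mapsto(z(\beta_\lambda),x)$, we obtain
$c_\lambda=\ee^{\ie\widetilde c(\beta_\lambda)}$ near $0$. By analyticity, this
holds on a cube independent of $\lambda$. For $z\in\fz$, let $\chi(z)\in\cZ$ be
the function $\lambda\mapsto\ee^{\ie z(\beta_\lambda)}$. Then
$c=\chi\circ\widetilde c$, so that
\[ \exp(z)\widetilde g(s)\mapsto\chi(z)w(s) \]
is a strongly continuous local homomorphism. It extends to a unitary
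representation $\pi$ of $\widetilde G$ with $\pi(\exp tX_j)=U_j(t)$. Let
$G^\sharp$ be the integral subgroup generated by these $d$ one-parameter groups.
It acts on $M$ through $G_\fm$, and it has the required properties.
\end{proof}

Finally, we turn to the axioms of \cite{MN23,Ne25} without (Sep). Then
Theorem~\ref{thm:causal} is empty if $G/\widehat L$ is a point. For simple
groups this does not happen.

\begin{theorem}\label{thm:simple}
Let $G$ be a connected Lie group with simple Lie algebra $\g$, let
$L\subseteq G$ be any closed subgroup, and let $\pi$ be a unitary representation
with discrete kernel. Suppose that a net on $G/L$ satisfies {\rm(Cov)}, and
{\rm(BW)} with $h\ne0$. Then $G/L$ fibers over a causal homogeneous space
$G/\widehat L$ of positive dimension. The set $\widehat W$ is the inverse image
of a union of components of the positivity region of $h$ in $G/\widehat L$.
\end{theorem}

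\begin{proof}
For $g$ in a non-empty open subset of $G$, the elements $\Ad(g)h$ span a
non-zero ideal, hence $\g$. So Hypothesis~\ref{hyp} holds. In view of
Theorem~\ref{thm:causal}, it suffices to show that $\widehat W\ne G/L$. Suppose
the contrary.

By the Reeh--Schlieder property, $\bigcap_{g\in N}\pi(g)\sV$ is cyclic for some
identity neighborhood $N$. Under this condition, \cite[Thm.~3.1]{MN23} asserts
that $h$ is an Euler element. So $\Ad(G)h$ contains a line $h+\R x$, where
$[h,x]=\pm x\neq0$. The edge of the closed convex cone generated by $\Ad(G)h$ is
therefore a non-zero ideal. Hence finitely many elements $h_j=\Ad(g_j)h$, with
$g_1=e$, generate $\g$ as a convex cone.

Since $g_j\widehat W=G/L$ for all $j$, there is an $O\neq\emptyset$ with
$\sH(O)\subseteq\bigcap_j\pi(g_j)\sV$. Let $\emptyset\ne O_0\Subset O$ and
$\sK:=\sH(O_0)$. Then \eqref{eq:K} holds, with some $\delta$, for any two of the
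subspaces $\pi(g_j)\sV$. The interior $Z$ of $\{g\in G:\pi(g)\sK\subseteq\sV\}$
contains $e$.

If $Z\ne G$, then some coordinate ball $\{\rho<0\}\subseteq Z$ has a boundary
point $q\notin Z$. The non-zero functional
$x\mapsto\frac{\de}{\de t}\big|_{t=0}\rho(q\exp tx)$ is positive at some $h_i$
and negative at some $h_j$. So it vanishes at a positive combination of these
two elements. As in the proof of Proposition~\ref{prop:conormal}, we find $a,b$
as in Lemma~\ref{lem:cone} such that
\[ q\exp(t_1h_i)\exp(t_2h_j)\in Z\quad\text{for}\quad t\in\Sigma . \]
This remains true for all $q'$ near $q$ in place of $q$. Lemma~\ref{lem:cone},
applied with $\sN=\pi(q')^{-1}\sV$, gives $\pi(q')\sK\subseteq\sV$. So $q\in Z$,
a contradiction.

Thus $Z=G$, and $\sV$ contains a cyclic $G$-invariant closed real subspace. By
(S4), $\sV$ is $G$-invariant. By (S3), the operators $\pi(\exp th)$ commute with
$\pi(G)$. As $\ker\pi$ is discrete, $h$ is central, which is impossible.
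\end{proof}

Our conclusions are necessary conditions. We do not claim that every causal
homogeneous space with an Euler element carries a net. The proofs also leave
open how far the notion of a modular pair can be relaxed.

\begin{prob}
Does Theorem~\ref{thm:lie} remain true if $M$ is a topological manifold and the
modular groups act by continuous flows? Does a local form of
Theorem~\ref{thm:dg} hold if each modular group acts geometrically only inside
its own region?
\end{prob}

\appendix
\section{Separate analyticity}\label{app}

The following lemmas are forms of Bernstein's Theorem and of the
Malgrange--Zerner Theorem (see \cite{JP11}). We include proofs because we need
uniform constants in the first, and continuity on the closed tube in the second.

\begin{lem}\label{lem:bernstein}
Let $f$ be continuous on $[-\delta,\delta]^m$. Suppose that, in each variable
separately, $f$ extends to a holomorphic function on the disc $|z|<2\delta$
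which is bounded by $1$. Then $f$ extends to a holomorphic function on a
polydisc of radius $r$ about $0$ which is bounded by $C$. Here $r$ and $C$
depend only on $\delta$ and $m$.
\end{lem}

\begin{proof}
Let $c_\alpha$ be the coefficients of the cosine series of
$f(\delta\cos\theta_1,\dots,\delta\cos\theta_m)$. Shifting the $j$-th
integration to $\Im\theta_j=\pm1$ gives $|c_\alpha|\le2^m\ee^{-\alpha_j}$ for
each $j$. Hence $|c_\alpha|\le2^m\ee^{-|\alpha|/m}$. On a complex neighborhood
of $0$ that depends only on $m$, we have $|T_k|\le\ee^{k/(2m)}$ for all $k$. So
$\sum_\alpha c_\alpha\prod_jT_{\alpha_j}(z_j/\delta)$ is the required extension.
\end{proof}

\begin{lem}\label{lem:tube}
Let $P\subseteq\R^2$ be a compact polygonal path whose segments are parallel to
the coordinate axes. Let $F\colon\R^2+\ie P\to\cH$ be bounded and continuous.
Suppose that, over the interior of each segment parallel to the $j$-th axis, $F$
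is holomorphic in $z_j$. Then $F$ extends to a continuous function on
$\R^2+\ie\conv(P)$ which is holomorphic in the interior.
\end{lem}

\begin{proof}
Write $z^2=z_1^2+z_2^2$. After multiplication by $\ee^{-z^2}$, we may assume
that $F$ is uniformly continuous. By Cauchy's Theorem, the entire functions
\[ F_n(z):=\frac n\pi\int_{\R^2+\ie y}\ee^{-n(z-\zeta)^2}F(\zeta)\,\de\zeta \]
do not depend on $y\in P$. Taking $y=\Im z$, we see that $F_n\to F$ uniformly on
$\R^2+\ie P$. Each $F_n$ is bounded on tubes with compact base. By the Three
Lines Theorem, $y\mapsto\sup_{x\in\R^2}\|(F_n-F_k)(x+\ie y)\|$ is
logarithmically convex. So the sequence converges uniformly on
$\R^2+\ie\conv(P)$.
\end{proof}

\end{document}
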